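\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\eps}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\SDP}{\mathrm{SDP}}
\newcommand{\BH}{\mathrm{BH}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fn}[1]{\|#1\|_{\rm F}}
\newcommand{\op}[1]{\|#1\|_{\rm op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal Misclassification Proportion in Polynomial Time\\ down to the Kesten--Stigum Threshold}
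\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a stochastic block model with $k$ communities whose sizes are within a factor $\beta$ of $n/k$, and with edge probabilities at least $a/n$ inside communities and at most $b/n$ between them. We give a polynomial time estimator that attains the minimax misclassification proportion, with the sharp constant in the exponent, as soon as $(a-b)^2/\{k^2b(1-b/n)\}$ exceeds $\max\{1,\beta^2/(\beta+1)\}$ by a fixed margin. For $\beta$ up to the golden ratio this is exactly the Kesten--Stigum threshold. The estimator does not know $a$ or $b$, needs no eigenvalue condition and no bound on $a/b$, and allows $k$ as large as $n^{1-\eps}$. For $\beta>1$, a smaller constant would yield an efficient algorithm below the Kesten--Stigum threshold in the symmetric model, which is believed not to exist for $k\le n^{1/2-\eps}$. The best earlier general result required equal sizes, homogeneous probabilities and a signal larger by a factor of order $\log k$.
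\end{abstract}

\section{Introduction}

Community detection seeks to divide the nodes of a network into groups that are more densely connected inside than across. Its standard testbed is the stochastic block model (SBM) \cite{HLL}. There are $n$ nodes and $k$ communities, with sizes within a factor $\beta$ of $n/k$. Edges appear independently, with probability at least $a/n$ inside a community and at most $b/n$ between two communities. The benchmark for the proportion of misclassified nodes is the minimax rate of Zhang and Zhou \cite{ZZ},
\begin{equation}\label{eq:rate}
\exp\Big(-(1+o(1))\frac{nI^*}{\beta k}\Big),
\end{equation}
where $I^*$ is the R\'enyi divergence of order $1/2$ between $\mathrm{Bern}(a/n)$ and $\mathrm{Bern}(b/n)$. They attained it by exhaustive search when $(a-b)^2/(ak\log k)\to\infty$.

When $k$ grows, efficient methods appear to need more signal. The relevant quantity is
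\[
\SNR=\frac{(a-b)^2}{k^2\,b\,(1-b/n)} .
\]
Whenever \eqref{eq:rate} tends to zero, $\SNR=1$ is asymptotically the Kesten--Stigum (KS) threshold of the symmetric model, which is conjectured to be the limit of efficient recovery \cite{DKMZ,AS}. Chin, Mossel, Sohn and Wein \cite{CMSW} proved that low-degree polynomials fail below it if $k\le n^{1/2-\eps}$. Above it, they recovered a positive fraction of the labels in graphs of bounded average degree. Optimal accuracy down to the threshold is known for two communities (see \cite{HHMRS} and its references). For growing $k$, it has been open whether the rate \eqref{eq:rate} is computationally more demanding than nontrivial recovery.

Gao, Ma, Zhang and Zhou \cite{GMZZ} attained \eqref{eq:rate} in polynomial time by refining a spectral estimate. They require $a\asymp b$ and $(a-b)^2/(ak^3\log k)\to\infty$, that is, $\SNR\gg k\log k$. For inhomogeneous edge probabilities they also need a lower bound on the $k$th eigenvalue of the mean matrix. Fei and Chen \cite{FC} obtained exponential error bounds for a semidefinite program (SDP), without the sharp exponent. Ding, Hua, Lindberg, Steurer and Storozhenko \cite{DHLSS} attained \eqref{eq:rate} when $(\sqrt a-\sqrt b)^2\ge Ck^2\log k$, even under node corruptions, for equal sizes, homogeneous probabilities and $k\le n^{0.001}$. They asked whether the factor $\log k$ can be removed, noting that this is open without corruptions too, and they suspected that their result extends to inhomogeneous models. Most recently, Guo, Fang and Lu \cite{GFL} treated the balanced homogeneous model in the scaling $k\asymp\log n$, $a\asymp b\asymp\log^2n$. There an SDP followed by voting reaches the exact recovery threshold if $\SNR>4$, whereas the SDP solution has vanishing overlap with the truth if $\SNR<4$.

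We show that \eqref{eq:rate} is attained in polynomial time, in expectation and without knowledge of $a$ and $b$, once $\SNR$ exceeds
\[
\kappa_\beta=\max\Big\{1,\frac{\beta^2}{\beta+1}\Big\}
\]
by a fixed margin. Note that $\kappa_\beta=1$ for $\beta\le(1+\sqrt5)/2$. The result covers inhomogeneous probabilities with no eigenvalue condition. It assumes neither $a\asymp b$ nor $(a-b)^2/(ak\log k)\to\infty$. Thus, for uncorrupted graphs in the regime where \eqref{eq:rate} vanishes, it settles both points raised in \cite{DHLSS}, and it does so with the sharp constant. We also show by a reduction that $\kappa_\beta$ cannot be lowered unless the KS threshold can be crossed efficiently.

The last stage of the method is a variant of the leave-one-out vote of \cite{GMZZ}. The main work is the initializer, which has to find \emph{every} community at a signal level where spectral estimates are only weakly correlated with the truth. It removes communities one at a time, as in the peeling strategy of \cite{ACX}. Each round finds a small set that overlaps some community and completes it by linear programming. The set comes from an SDP built on the Bethe Hessian \cite{SKZ}, with an added quadratic penalty that neutralizes the large eigenvalues of inhomogeneous models. Diagonal constraints, the Ihara--Bass formula and test vectors made of walks have been used for fixed $k$ in \cite{MS,FM,MRW}. We also use the Grothendieck argument of \cite{GV} and cores in the spirit of \cite{CO}.

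Section~\ref{sec:method} describes the model and the method, and Section~\ref{sec:theory} states the results. Section~\ref{sec:disc} discusses what remains open. Proofs are in Section~\ref{sec:proofs}, with two probabilistic lemmas proved in the appendix.

A word on notation. We write $\one_S$ for the indicator vector of $S$, $y(S)=\sum_{v\in S}y_v$, $M_u$ for the $u$th row of $M$, and $\|M\|_1$ for the sum of the absolute entries. Vectors and matrices indexed by a subset of $[n]$ are extended by zeros when needed. We put $\|M\|_{\infty\to1}=\max\{x^TMy:x,y\in[-1,1]^n\}$. The constants $c,C>0$ may change from line to line.

\section{Problem formulation and methodology}\label{sec:method}

\subsection{Community detection in stochastic block model}

Let $\sigma:[n]\to[k]$ have communities $\cC_i=\sigma^{-1}(i)$ of sizes $n_i$, and let $B\in[0,1]^{k\times k}$ be symmetric. Put $P_{uv}=B_{\sigma(u)\sigma(v)}$. The adjacency matrix $A$ is symmetric with zero diagonal and independent entries $A_{uv}\sim\mathrm{Bern}(P_{uv})$ for $u<v$. Fix constants $\alpha,\beta\ge1$ and $\eps_0\in(0,1)$. Write $p=a/n$, $q=b/n$ and $s=n/k$, and assume throughout that $0<q<p\le1-\eps_0$. Define
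\[
\Theta_1=\big\{(B,\sigma):\ s/\beta-2\le n_i\le\beta s+2,\quad p\le B_{ii}\le\alpha p,\quad B_{ij}\le q\ \text{ for all } i\ne j\big\}.
\]
Let $\Theta_0\subset\Theta_1$ be the subset on which $B_{ii}=p$ and $B_{ij}=q$. Both parameter spaces of \cite{GMZZ} are contained in $\Theta_1$. The loss and the divergence are
\[
\ell(\wh\sigma,\sigma)=\min_{\pi\in S_k}\frac1n\big|\{u:\wh\sigma(u)\ne\pi(\sigma(u))\}\big|,\qquad
I^*=-2\log\big(\sqrt{pq}+\sqrt{(1-p)(1-q)}\big).
\]
We also use
\[
\Delta=p-q,\qquad \mu=s\Delta,\qquad J=\frac{s\Delta^2}{p}=\frac{(a-b)^2}{ak}\asymp sI^*,\qquad m=\lfloor s/\beta\rfloor-3 .
\]

\subsection{Main algorithm}

The initializer, Algorithm~\ref{alg:init} below, returns disjoint \emph{reference sets} $T_1,\dots,T_k$ and \emph{voters} $z_1,\dots,z_k\in[0,1]^n$. The voters have equal total weight, so the vote needs no penalty term.

\begin{algo}[Voting]\label{alg:main}
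Input: $A$, $k$ and $\beta$.
\begin{enumerate}
\item Apply Algorithm~\ref{alg:init} to $A$ and keep the reference sets $T_1,\dots,T_k$.
\item For each node $u$, apply Algorithm~\ref{alg:init}, with the same $s$ and $m$, to the graph with $u$ deleted, and keep the voters $z^u_1,\dots,z^u_k$. Let $j(u)$ maximize $\sum_vz^u_j(v)A_{uv}$ over $j$.
\item Output the label $\wh\sigma(u)$ that maximizes $z^u_{j(u)}(T_l)$ over $l$.
\end{enumerate}
\end{algo}

\subsection{Initialization via peeling}

Algorithms~\ref{alg:peel} and \ref{alg:complete} depend on tuning parameters $(p,q,\tau,L,K)$, from which $\mu$ and $\rho=(p+q)/2$ are computed. Algorithm~\ref{alg:init} removes this dependence. We need three tools.

First, $\core(S)$ is the largest subset of $S$ in which every node has at least $\mu/(4\beta)$ neighbors. It is found by deleting violating nodes one at a time.

Second, $\SDP(S)$ is a maximizer of $\ip{A_{SS}-\rho\one\one^T}{X}$ over positive semidefinite $X$ with nonnegative entries and unit diagonal.

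Third, let $V$ be the set of nodes of degree at most $\tau$, and let $\wh P$ be a best rank $k$ approximation of $A_{VV}$. For $S\subset V$ and $\lambda\ge1$, let $\wh D$ be the diagonal matrix whose entry $\wh d_u$, $u\in S$, is $\sum_{v\in S}\wh P_{uv}(1-\wh P_{uv})$ clipped to $[0,\lambda^2]$. Then $\BH(S,\lambda)$ is a maximizer of $\ip{G}{X}$ over $X\in\cX$, where
\[
G=A_{SS}-\lambda\Id-\frac{\wh D}{\lambda}-\frac{(A_{SS})^2}{L\mu},\qquad
\cX=\{X:\ 0\preceq X\preceq\Id,\ X_{uu}\le1/s\text{ for all }u\}.
\]

\begin{algo}[Peeling]\label{alg:peel}
Set $R=[n]$. For $j=1,\dots,k$:
\begin{enumerate}
\item With $S=R\cap V$, form the matrices $\SDP(\core(R))$, $(-\|\wh P_u-\wh P_v\|)_{u,v\in S}$ and $\BH(S,\lambda)$ for $\lambda\in[n]$. Each row of each matrix gives a \emph{seed}, namely the positions of its $\lceil Ks\rceil$ largest entries (all positions if there are fewer).
\item Apply Algorithm~\ref{alg:complete} to the seeds until it returns a triple $(\wh\cC,y_j,x_j)$. Abort if it always fails.
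\item Record $T_j=\wh\cC\cap R$, $y_j$ and $x_j$. Replace $R$ by $R\setminus\wh\cC$.
\end{enumerate}
\end{algo}

\begin{algo}[Completion of a seed $S$]\label{alg:complete}\leavevmode
\begin{enumerate}
\item Let $X=\SDP(S)$ and let $T$ be the largest of the sets $\{v:X_{uv}\ge0.9\}$. Fail if $|T|<s/(2K)$.
\item Let $\wh p$ be a median of $(A\one_T)_u/|T|$ over $u\in T$. Put $M=A-\frac12(\wh p+q)\one\one^T$ and $g=s(\wh p-q)/(8\beta)$.
\item Let $\phi(x)$ be the mean of the $\lceil|T|/2\rceil$ smallest values of $(Mx)_u$, $u\in T$. Let $\wh x$ maximize $\phi$ over $x\in[0,1]^n$ with $m\le\|x\|_1\le2\beta s$. Put $F_0=\{v:\wh x_v\ge1/2\}$ and $\chi^0=2\one_{F_0}-\one$.
\item Define the following set, and fail if it is empty:
\[
\cK=\Big\{y\in[0,1]^n:\ \|y\|_1\le2\beta s,\ \sum_v\big(2g-\chi^0_v(My)_v\big)_+\le gm/2\Big\}.
\]
\item For $t=0,\dots,n-1$, let $y$ be a point of $\cK$ closest to $\one_{F_t}$ in $\ell_1$, and put $F_{t+1}=\{v:(My)_v>0\}$.
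\item Return $\wh\cC=\core(F_n)$, the last $y$, and $x=m\wh x/\|\wh x\|_1$.
\end{enumerate}
\end{algo}

The projection in step 5 prevents a few stray nodes of a much denser community from pulling that whole community in.

For the last algorithm let $h=\lceil m/10\rceil$. The \emph{gap} of a pair $(T,y)$ is the $h$th smallest value of $(Ay)_v$ on $T$ minus the $h$th largest value off $T$.

\begin{algo}[Initialization]\label{alg:init}\leavevmode
\begin{enumerate}
\item Run Algorithm~\ref{alg:peel} for all $q<p$ in $n^{-2}\mathbb Z\cap(0,1)$ and all $\tau,L,K\in[n^3]$. Discard the runs that abort or have some $|T_j|<0.9m$. If none is left, return anything.
\item Take as reference sets the $T_1,\dots,T_k$ of a run that maximizes the smallest gap of its pairs $(T_j,y_j)$.
\item For each $j$, among the vectors $x$ recorded in all retained runs, let $x^{(j)}$ maximize the median of $(Ax)_v$ over $v\in T_j$.
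\item Take as voters $z_1,\dots,z_k$ maximizing $m'$ subject to $0\le z_j\le x^{(j)}$, $\|z_j\|_1=m'$ and $\sum_jz_j\le\one$.
\end{enumerate}
\end{algo}

Every optimization above is an eigendecomposition, a linear program or an SDP. The running time is therefore $n^{O(1)}$ with an absolute exponent. As is customary, we treat these problems as solved exactly.

\section{Theoretical properties}\label{sec:theory}

We begin with the benchmark. It is a version of the lower bound of \cite{ZZ}, and we include a short proof that covers every $\beta\ge1$.

\begin{theorem}\label{thm:lower}
If $k\ge4$ and $J\to\infty$, then $\inf_{\wh\sigma}\sup_{\Theta_0}\E\,\ell(\wh\sigma,\sigma)\ge\exp\big(-(1+o(1))\frac{nI^*}{\beta k}\big)$.
\end{theorem}

The main result is the following.

\begin{theorem}\label{thm:main}
Suppose that $k\ge2$, that
\begin{equation}\label{eq:cond}
\frac{(a-b)^2}{ak}\to\infty,\qquad \SNR\ge(1+\eps_0)\,\kappa_\beta,
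\end{equation}
and that either $k\le n^{1-\eps_0}$ or $J\ge\eps_0\log n$. Let $\Theta=\Theta_0$, or let $\Theta=\Theta_1$ and $b\le n/2$. Then Algorithm~\ref{alg:main} satisfies
\[
\sup_{(B,\sigma)\in\Theta}\E\,\ell(\wh\sigma,\sigma)\le\exp\Big(-(1-o(1))\frac{nI^*}{\beta k}\Big).
\]
For $\Theta_1$ with $b>n/2$ the same holds if $b(1-b/n)$ is replaced by $n/4$ in the definition of $\SNR$.
\end{theorem}

The first condition in \eqref{eq:cond} only says that the rate tends to zero. The condition on $k$ is weaker than the assumption $J/\log k\to\infty$ made in \cite{ZZ,GMZZ}. Theorems~\ref{thm:lower} and \ref{thm:main} and Markov's inequality give the next statement.

\begin{corollary}
Under the conditions of Theorem~\ref{thm:main} with $k\ge4$, the minimax risk over $\Theta$ equals \eqref{eq:rate} and is attained in polynomial time. If $\liminf nI^*/(\beta k\log n)>1$, then all labels are recovered with probability tending to one, and no upper bound on $k$ is needed.
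\end{corollary}

\begin{remark}
The exponent in \eqref{eq:rate} comes from two communities of size about $n/(\beta k)$. No such pair exists when $k=2$ and $\beta>1$, or when $k=3$ and $1<\beta<2$. In these cases we do not claim optimality. For $k=2$ the penalized vote of \cite{GMZZ} gives the better exponent $nI^*/2$.
\end{remark}

The constant $\kappa_\beta$ has a simple origin. Any subcollection of the communities forms a block model of its own, and the method needs each of these to be above the KS threshold. The worst case is either $k$ communities of equal size, or $k\beta/(\beta+1)$ communities of the smallest size. This requirement is not specific to our method.

\begin{theorem}\label{thm:hard}
Let $\beta>1$, $k\to\infty$, $k\le n^{1-\eps_0}$ and $\limsup\SNR<\kappa_\beta$. There are $n'\asymp n$ and $k'\asymp k$ with
\[
\limsup\frac{n'(p-q)^2}{k'^2q(1-q)}<1
\]
for which the following holds. Any polynomial time estimator with $\sup_{\Theta_0}\E\,\ell\to0$ yields a randomized polynomial time estimator with $\E\,\ell\to0$ in the SBM with $n'$ nodes, independent uniform labels in $[k']$ and known edge probabilities $p,q$.
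\end{theorem}

The latter model is strictly below the KS threshold. If $p\le1/2$ and $k\le n^{1/2-\eps}$, then by \cite{CMSW} every polynomial of degree at most $n^{c\eps}$ in its adjacency matrix has correlation $O(\sqrt{k/n})$ with the centered indicator that two given nodes share a label. This is evidence of hardness rather than a proof, so the optimality of $\kappa_\beta$ is conditional.

Theorem~\ref{thm:main} rests on a guarantee for the initializer. An intruder in the $i$th voter does more harm the less it is connected to $\cC_i$, so we use a weighted norm. Put $\Delta_i=B_{ii}-q\ge\Delta$ and
\[
\|y\|_{(i)}=\sum_vw_i(v)|y_v|,\qquad
w_i(v)=\begin{cases}1,&v\in\cC_i,\\ (B_{ii}-B_{i\sigma(v)})/\Delta_i,&v\notin\cC_i.\end{cases}
\]
All weights are at least one. For $y\ge0$ and $u\in\cC_i$,
\begin{equation}\label{eq:mean}
(Py)_u=B_{ii}\|y\|_1-\Delta_i\|y\one_{\cC_i^c}\|_{(i)},
\end{equation}
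where $y\one_{\cC_i^c}$ is the restriction of $y$ to the complement of $\cC_i$.

\begin{theorem}\label{thm:init}
Under the conditions of Theorem~\ref{thm:main}, with probability $1-O(e^{-sI^*})$, the output of Algorithm~\ref{alg:init} can be relabeled so that $m'=(1-o(1))m$ and, uniformly in $j$,
\[
|T_j\triangle\cC_j|\le m/4,\qquad \|z_j\one_{\cC_j^c}\|_{(j)}=o(s).
\]
The same is true for the graph with any one given node deleted.
\end{theorem}

\section{Discussion}\label{sec:disc}

\paragraph{Very many communities.} For $k\gg\sqrt n$, partial recovery is possible in polynomial time below the KS threshold \cite{CMSW}. Theorem~\ref{thm:main} applies in that range, but its condition should not be expected to be sharp there. The corner $k=n^{1-o(1)}$ with $J=o(\log n)$ is not covered.

\paragraph{Very dense inhomogeneous models.} If $b>n/2$, lowering an entry $B_{ij}$ can raise its variance. This explains the factor $n/4$ in Theorem~\ref{thm:main}. We do not know whether it is needed.

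\paragraph{Practicality and robustness.} The running time is a polynomial of large degree, and the method is not proposed for practical use. It would be interesting to reach $\kappa_\beta$ with a fast iterative algorithm, or under the node corruptions of \cite{DHLSS}.

\section{Proofs of main results}\label{sec:proofs}

Sections~\ref{sec:prelim}--\ref{sec:pfinit} prove Theorem~\ref{thm:init}, and Section~\ref{sec:pfmain} deduces Theorem~\ref{thm:main}. Theorems~\ref{thm:lower} and \ref{thm:hard} are proved in Section~\ref{sec:pflower}. All $o(\cdot)$ terms are uniform over the parameter space and over communities, and $n$ is large.

\subsection{Preliminaries}\label{sec:prelim}

We use only that $m\le n_i\le\beta s+2$ and $\sum_in_i\in\{n-1,n\}$, so deleting a node changes nothing. Let $\nu=q(1-q)$, or $\nu=1/4$ in the last case of Theorem~\ref{thm:main}. Edges between communities have variance at most $\nu$, and $\SNR=\mu^2/(n\nu)$.

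Since $\Delta\gg1/n$, rounding $p$ down and $q$ up to the grid changes $\Delta$ and each $\Delta_i$ by a factor $1-o(1)$. After adjusting $\alpha$ and $\eps_0$, we may thus assume in the proof of Theorem~\ref{thm:init} that $p$ and $q$ lie on the grid. By \eqref{eq:cond},
\[
J\le\mu\le s,\qquad sp=\mu^2/J,\qquad nq\le C\mu^2,\qquad \max_u\sum_vP_{uv}\le C_1\mu^2 .
\]
We speak of the \emph{sparse case} if $J^2<k$. Then $q/p=O(J/k)=o(1)$, and so
\begin{equation}\label{eq:sparse}
sp\sim\mu\sim J,\qquad sq=O(1),\qquad nq/J^3=o(1).
\end{equation}
Outside the sparse case, $n/J^3=o(s)$.

Write $W=A-P=W^{\rm in}+W^{\rm out}$, where $W^{\rm in}$ keeps the entries inside communities. Put $\tau=\lceil2C_1\mu^2\rceil$ and
\[
\cE_i=\{v\in[n]:\ |(W\one_{\cC_i})_v|\ge\mu/(20\beta)\}.
\]

\begin{lemma}\label{lem:noise}
With probability $1-O(e^{-sI^*})$ the following hold.
\begin{enumerate}
\item[(a)] For each fixed $\eps>0$ there is a constant $\eta>0$ such that, for large $n$,
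\[
|x^TWy|\le\eps\mu(\|x\|_1+\|y\|_1)\quad\text{for all }x,y\in[-1,1]^n\text{ with }\|y\|_1\le\eta\max(n,Js).
\]
The same bound holds for $W^{\rm in}$ with no restriction on $\|y\|_1$.
\item[(b)] $\sum_i|\cE_i\setminus\cC_i|=o(s)$ and $\sum_i|\cE_i|\le o(s)+n/J^3$.
\item[(c)] $\max_i|\cC_i\setminus V|=o(s)$ and $\op{W_{VV}}\le C_2\mu$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:noise}. We work on this event until the end of Section~\ref{sec:pfinit}. If $\|y\|_1=O(s)$ or $\|y\|_1=o(n)$, then (a) holds with some $\eps_n\to0$. Choosing for $x$ the signs of the large entries of $Wy$ gives
\begin{equation}\label{eq:hinge}
\sum_v\big(|(Wy)_v|-\eps_n\mu\big)_+\le\eps_n\mu\|y\|_1 .
\end{equation}
In particular, for such $y$,
\begin{equation}\label{eq:count}
|(Wy)_v|=o(\mu)\ \text{ for all but }o(\|y\|_1)\text{ nodes }v,
\end{equation}
and hence $|\cE_i|=o(s)$. Since $P$ has rank at most $k$, part (c) gives
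\begin{equation}\label{eq:Phat}
\op{\wh P-P_{VV}}\le2C_2\mu,\qquad \fn{\wh P-P_{VV}}^2\le8C_2^2k\mu^2 .
\end{equation}

We use Grothendieck's inequality in the form $|\ip{E}{X}|\le2\|E\|_{\infty\to1}\max_uX_{uu}$ for $X\succeq0$. Let $X^*_{uv}=1$ if $\sigma(u)=\sigma(v)$ and $X^*_{uv}=0$ otherwise. If $X=\SDP(S)$ and $|S|\le\eta\max(n,Js)$, then comparison with the feasible point $X^*_{SS}$ gives, as in \cite{GV},
\begin{equation}\label{eq:GV}
\sum_{u,v\in S}|P_{uv}-\rho|\,|X_{uv}-X^*_{uv}|\le\ip{W_{SS}}{X-X^*_{SS}}\le8\eps\mu|S| .
\end{equation}
Every weight $|P_{uv}-\rho|$ here is at least $\Delta/2$.

\begin{lemma}\label{lem:core}
(i) If $|\cC_i\setminus S|=o(s)$, then $|\cC_i\setminus\core(S)|\le2(|\cC_i\setminus S|+|\cE_i|)$.

(ii) In the sparse case, if $|S\setminus\cC_i|=o(s)$, then $|\core(S)\setminus\cC_i|\le2|\cE_i\setminus\cC_i|$.
\end{lemma}

\begin{proof}
(i) Put $f=|\cC_i\setminus S|+|\cE_i|=o(s)$. If the claim fails, stop the deletions when the set $F$ of missing nodes of $\cC_i$ has size $2f+1$. More than half of $F$ consists of deleted nodes $v\notin\cE_i$. Each has $(A\one_{\cC_i\setminus F})_v<\mu/(4\beta)$, while $(P\one_{\cC_i\setminus F})_v\ge\Delta(m-o(s))\ge\mu/(2\beta)$. Hence $(W\one_F)_v\ge\mu/(5\beta)$ for these nodes, contradicting \eqref{eq:count}.

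(ii) Let $F=\core(S)\setminus\cC_i$ and $v\in F\setminus\cE_i$. By \eqref{eq:sparse}, $(A\one_{\cC_i})_v\le\mu/(20\beta)+O(1)$ and $(P\one_F)_v\le\alpha p|F|=o(\mu)$. Hence $(W\one_F)_v\ge\mu/(6\beta)$. By \eqref{eq:count}, at most half of $F$ consists of such nodes.
\end{proof}

\subsection{Completing a seed}

Call a seed \emph{good} if it contains at least $s/K$ nodes of one community.

\begin{lemma}\label{lem:complete}
Fix a constant $K$ and let $|S|\le\lceil Ks\rceil$. Algorithm~\ref{alg:complete} does not fail if $S$ is good. Whenever it does not fail, there is an $i$ with $|S\cap\cC_i|\ge s/(3K)$ such that:
\begin{enumerate}
\item[(a)] $|\wh\cC\triangle\cC_i|\le8|\cE_i|$, and in the sparse case also $|\wh\cC\setminus\cC_i|\le2|\cE_i\setminus\cC_i|$;
\item[(b)] $(Py)_u-(Py)_v\ge\mu/(5\beta)$ for all $u\in\cC_i$ and $v\notin\cC_i$;
\item[(c)] $\|x\one_{\cC_i^c}\|_{(i)}=o(s)$.
\end{enumerate}
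\end{lemma}

\begin{proof}
$1^\circ$ Here \eqref{eq:GV} holds with $\eps=o(1)$. Thus only $o(s^2)$ pairs inside communities have $X_{uv}<0.9$, and a good seed passes step 1.

Now let $S$ be any seed that passes step 1. As $X$ is a Gram matrix of unit vectors, $X_{uv}\ge0.6$ for all $u,v\in T$. By \eqref{eq:GV} and averaging over $u\in T$, some $u\in T$, with label $i$ say, has $\sum_{v\in T\setminus\cC_i}(\rho-P_{uv})=o(\mu)$. Write $\cC=\cC_i$. Since $w_i(v)\le2(\rho-P_{uv})/\Delta$ for $v\notin\cC$, we get
\begin{equation}\label{eq:pure}
\|\one_{T\setminus\cC}\|_{(i)}=o(s).
\end{equation}
In particular $|S\cap\cC|\ge s/(3K)$. By \eqref{eq:mean} and \eqref{eq:count}, $\wh p=B_{ii}+o(\Delta_i)$. Hence $g\sim s\Delta_i/(8\beta)$ and $g\ge\mu/(10\beta)$. With $\bar M=M-W$ and $\chi=2\one_\cC-\one$, it also follows that
\begin{equation}\label{eq:Mbar}
\Delta_iw_i(v)/3\le\chi_v\bar M_{uv}\le\Delta_iw_i(v)\qquad(u\in\cC,\ v\in[n]).
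\end{equation}

$2^\circ$ Let $f(x)$ be the common value of $(\bar Mx)_u$ for $u\in\cC$. Averaging over $\lceil|T|/2\rceil$ nodes of $T\cap\cC$ and using Lemma~\ref{lem:noise}(a), we get $\phi(\wh x)\le f(\wh x)+o(\mu)$. For $v\notin\cC$ we have $(\bar M\one_\cC)_v=f(\one_\cC)-n_i\Delta_iw_i(v)$. So \eqref{eq:pure} and Lemma~\ref{lem:noise}(a) give $\phi(\one_\cC)\ge f(\one_\cC)-o(s\Delta_i)$. Since $\phi(\wh x)\ge\phi(\one_\cC)$, \eqref{eq:Mbar} yields
\[
\Delta_i\|\wh x-\one_\cC\|_{(i)}/3\le f(\one_\cC)-f(\wh x)=o(s\Delta_i).
\]
This proves (c) and shows that $\|\one_{F_0}-\one_\cC\|_{(i)}=o(s)$.

$3^\circ$ We check that $\one_\cC\in\cK$. By \eqref{eq:Mbar}, $\chi_v(\bar M\one_\cC)_v\ge m\Delta_i/3\ge2g+\eps_n\mu$. So a node $v\notin F_0\triangle\cC$ contributes at most $(|(W\one_\cC)_v|-\eps_n\mu)_+$ to the sum defining $\cK$. A node of $F_0\triangle\cC$ contributes at most $Cgw_i(v)$ more than that. By \eqref{eq:hinge} the sum is $o(gs)$, as required.

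Next let $y\in\cK$. Restrict the sum to the at least $m-o(s)$ nodes of any one community that lie outside $F_0\triangle\cC$. On these nodes $\chi_v(\bar My)_v$ is constant, and the average of $(Wy)_v$ is $o(\mu)$. Thus $2g-\chi_v(\bar My)_v\le(1/2+o(1))g$, and
\begin{equation}\label{eq:margin}
\chi_v(\bar My)_v\ge g\qquad\text{for all }v\in[n]\text{ and }y\in\cK .
\end{equation}
This proves (b).

$4^\circ$ Let $e_t=|F_t\triangle\cC|$. As $\one_\cC\in\cK$, the point $y$ chosen at step $t$ has $\|y-\one_\cC\|_1\le2e_t$. By \eqref{eq:margin}, each $v\in F_{t+1}\triangle\cC$ has $|(Wy)_v|\ge\mu/(10\beta)$. So either $v\in\cE_i$ or $|(W(y-\one_\cC))_v|\ge\mu/(20\beta)$. By \eqref{eq:count}, $e_{t+1}\le|\cE_i|+e_t/2$. Hence $e_n\le2|\cE_i|$, and (a) follows from Lemma~\ref{lem:core}.
\end{proof}

\subsection{Finding a good seed}

\begin{lemma}\label{lem:round}
Let $X\ne0$ be a matrix on $S\times S$ with $\ip{X}{X^*}\ge c\sqrt{s|S|}\,\fn X$. If $K$ is large in terms of $c$ and $\beta$, then some row of $X$ gives a good seed.
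\end{lemma}

\begin{proof}
Since $\sum_u\|X_u\|\le\sqrt{|S|}\,\fn X$, some row, rescaled to a unit vector $x$, has $x(\cC_i)\ge c\sqrt s$ for some $i$. The set $F=\{v:x_v\ge c/(4\beta\sqrt s)\}$ has at most $16\beta^2s/c^2$ elements, so the seed contains it. Moreover $|F\cap\cC_i|^{1/2}\ge x(F\cap\cC_i)\ge c\sqrt s/2$.
\end{proof}

The next lemma is the source of the sharp constant. It is proved in Appendix~\ref{app:BH}. Let $\Pi$ be the orthogonal projection onto the vectors that are constant on communities.

\begin{lemma}\label{lem:BH}
Fix $\gamma\in(0,1/2)$. Let $U$ be a nonrandom union of communities with $|U|\asymp n$, and let $\lambda\asymp\mu$ satisfy $|U|\nu\le(1-\gamma)^4\lambda^2$. Let $Z\in\mathbb R^{U\times r}$ be nonrandom with $Z^TZ=\Id$ and $\Pi Z=Z$. Put
\[
d_u=\sum_{v\in U}\operatorname{Var}(W^{\rm out}_{uv}),\qquad D=\operatorname{diag}(d_u)_{u\in U},\qquad H=W^{\rm out}_{UU}-\lambda\Id-D/\lambda .
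\]
There is a constant $C_3$, and for each $\delta>0$ there are constants $K_1$ and $c$, such that with probability at least $1-8\exp(-ck\mu^{3/2})$:
\begin{enumerate}
\item[(i)] $\ip HX\le-\gamma^2\lambda\tr X+o(k\mu)$ for all $X\in\cX$ indexed by $U$;
\item[(ii)] $\ip H{YY^T}\ge-\lambda r-\delta k\mu$ for some $Y\in\mathbb R^{U\times r}$ with
\begin{equation}\label{eq:class}
\op Y\le K_1,\quad \max_u\|Y_u\|\le K_1/\sqrt s,\quad \fn Y\le C_3\sqrt k,\quad \fn{\Pi Y-Z}\le\delta\sqrt k .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:peel}
There are constants $L$ and $K$ such that, with probability $1-O(e^{-sI^*})$, Algorithm~\ref{alg:peel} with parameters $(p,q,\tau,L,K)$ does not abort. Moreover, after relabeling, $|T_i\triangle\cC_i|=o(s)$ and $y_i,x_i$ satisfy Lemma~\ref{lem:complete}(b),(c) for every $i$.
\end{lemma}

\begin{proof}
Suppose that the sets removed so far correspond, through Lemma~\ref{lem:complete}, to distinct communities. Let $U$ be the union of the other $k'\ge1$ communities. Lemmas~\ref{lem:noise}(b) and \ref{lem:complete}(a) give, both in and outside the sparse case,
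\begin{equation}\label{eq:inv}
|U\setminus R|=o(s),\qquad |R\setminus U|\le o(s)+8n/J^3,\qquad |R\cap\cC_i|=o(s)\ \text{ if }\cC_i\not\subset U .
\end{equation}
Seeds are subsets of $R$, so any successful completion finds a new community, and its set $T_j$ differs from that community in $o(s)$ nodes. It therefore suffices to exhibit one good seed. Let $\eta$ be given by Lemma~\ref{lem:noise}(a) for $\eps=1/(100\beta)$.

\medskip
$1^\circ$ \emph{Few nodes remain: $|R|\le\eta n$.} Let $S=\core(R)$. By Lemma~\ref{lem:core}(i), $S$ contains all but $o(s)$ nodes of each remaining community. We claim that $|S\setminus U|\le|S|/2$. Outside the sparse case this is clear from \eqref{eq:inv}. If it fails in the sparse case, then $|S|q=O(1)$ by \eqref{eq:sparse} and \eqref{eq:inv}. Every $v\in S\setminus U$ then has $(P\one_S)_v=o(\mu)$ and $(A\one_S)_v\ge\mu/(4\beta)$. So $\one_{S\setminus U}^TW\one_S\ge\mu|S|/(10\beta)$, contradicting Lemma~\ref{lem:noise}(a).

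Consequently $s|S|/(3\beta)\le\|X^*_{SS}\|_1\le2\beta s|S|$. By \eqref{eq:GV}, $X=\SDP(S)$ satisfies $\|X-X^*_{SS}\|_1\le16\eps s|S|\le s|S|/(6\beta)$. Thus $\ip X{X^*}\ge s|S|/(6\beta)$ and $\fn X^2\le3\beta s|S|$, and Lemma~\ref{lem:round} gives a good seed.

\medskip
$2^\circ$ \emph{Many nodes remain: the setup.} From now on $|R|>\eta n$ and $S=R\cap V$. Then $|U|\ge\eta n/2$ and $|S\triangle U|=o(n)$, and $S$ misses $o(s)$ nodes of each remaining community. With $\xi=k'/k$, the size constraints give
\[
|U|\ge n\max\{\xi/\beta,\ 1-\beta(1-\xi)\}-O(k).
\]
This maximum is at least $\xi^2/\kappa_\beta$. Indeed, for $\xi\le\beta/(\beta+1)$ use the first term. For larger $\xi$, the ratio $(1-\beta+\beta\xi)/\xi^2$ is concave in $1/\xi$, with endpoint values $(\beta+1)/\beta^2$ and $1$. Hence the average size $\bar s=|U|/k'$ satisfies
\[
\frac{(\bar s\Delta)^2}{|U|\nu}\ge(1-o(1))\frac{\SNR}{\kappa_\beta}\ge1+\frac{\eps_0}{2}.
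\]
For a small constant $\gamma$, the integer $\lambda=\lfloor(1-2\gamma)\bar s\Delta\rfloor$ therefore meets the conditions of Lemma~\ref{lem:BH}.

Call a remaining community \emph{large} if $n_i\ge(1-\gamma)\bar s$. Large communities hold at least $\gamma|U|$ nodes, so their number is $k_1\ge ck$. Let $r_0=L_1\mu/\sqrt s$, and call $u\in V$ \emph{accurate} if $\|(\wh P-P_{VV})_u\|\le r_0$. By \eqref{eq:Phat}, we can fix the constant $L_1$ so that at most $k_1m/16$ nodes are inaccurate. Call two large communities \emph{close} if their rows of $P$ are within distance $10r_0$. Fix a maximal matching of close pairs, depending only on $U$ and $P$, and let $r$ be its number of pairs.

\medskip
$3^\circ$ \emph{The case $r<k_1/4$.} More than $k_1/2$ large communities are unmatched, and no two of them are close. At most $k_1/4$ communities have more than $m/4$ inaccurate nodes. So more than $k_1/4$ unmatched ones have at least $m/2$ accurate nodes in $S$. Pick one such node $u$ in each. By Lemma~\ref{lem:noise}(c), their rows of $P_{VV}$ are more than $9r_0$ apart. The balls $\{v\in S:\|\wh P_v-\wh P_u\|\le2r_0\}$ are thus disjoint, and each contains at least $m/2$ nodes of one community. One of them has at most $4n/k_1=O(s)$ nodes. For large $K$, its center gives a good seed.

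\medskip
$4^\circ$ \emph{The case $r\ge k_1/4$: passing from $U$ to $S$.} Let $Z$ have one column for each matched pair $(i,j)$, namely
\[
(\one_{\cC_i}/n_i-\one_{\cC_j}/n_j)\big/\sqrt{1/n_i+1/n_j}.
\]
Since $B_{ii}+B_{jj}-2B_{ij}\ge2\Delta$ and the pairs are close,
\begin{equation}\label{eq:Z}
\tr(Z^TPZ)\ge r(1-\gamma)\bar s\Delta\ge\lambda r+c_1k\mu,\qquad \fn{PZ}^2\le Ck\mu^2 .
\end{equation}
Both $\lambda$ and $Z$ are determined by $U$, which takes at most $2^k$ values. Since $2^k\exp(-ck\mu^{3/2})=O(e^{-sI^*})$, we may assume the conclusions of Lemma~\ref{lem:BH} for all relevant $U$, with a constant $\delta<1$ chosen below.

Put $H_S=W_{SS}-\lambda\Id-\wh D/\lambda$, so that $\op{H_S}\le C\mu$. We claim that
\begin{equation}\label{eq:transfer}
\ip{H_S-H}{X}=o(k\mu)\qquad\text{whenever }X\succeq0\text{ and }\max_uX_{uu}=O(1/s).
\end{equation}
By Grothendieck's inequality it suffices to show that $\|H_S-H\|_{\infty\to1}=o(n\mu)$. Lemma~\ref{lem:noise}(a) gives this bound for $W^{\rm in}$ and for the rows and columns of $W$ in $S\triangle U$. For the diagonal terms, \eqref{eq:Phat} and $\fn P^2\le C_1n\mu^2$ give
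\[
\sum_{u\in S}\Big|\sum_{v\in S}\big\{\wh P_{uv}(1-\wh P_{uv})-P_{uv}(1-P_{uv})\big\}\Big|\le Cn\mu+C\sqrt{kn}\,\mu^2=o(n\mu^2).
\]
The pairs $(u,v)$ that lie in one community or meet $S\triangle U$ have $\sum P_{uv}=o(n\mu^2)$. Clipping only helps, because $0\le d_u\le\lambda^2$. So $\|\wh D-D\|_1=o(n\mu^2)$, which proves \eqref{eq:transfer}.

\medskip
$5^\circ$ \emph{The optimal value is large.} Take $Y$ from Lemma~\ref{lem:BH}(ii), and let $Y'$ be $Y$ with the rows outside $S$ set to zero. By \eqref{eq:transfer},
\[
\ip{H_S}{Y'Y'^T}=\ip{H_S}{YY^T}\ge-\lambda r-2\delta k\mu .
\]
Also $\fn{\Pi Y'-Z}\le2\delta\sqrt k$. For $u\in\cC_i\cap S$ with $\cC_i\subset U$, add $\frac{n_i}{|\cC_i\cap S|}(Z-\Pi Y')_u$ to row $u$ of $Y'$. The resulting matrix $Y''$ is supported on $S\cap U$ and satisfies $\Pi Y''=Z$ and $\fn{Y''-Y'}\le4\delta\sqrt k$. Moreover $Y''Y''^T/K_2\in\cX$ for a constant $K_2$ that depends on $K_1$.

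Since $PY''=PZ$, \eqref{eq:Z} and Lemma~\ref{lem:noise}(c) give $\fn{A_{SS}Y''}^2\le Ck\mu^2$. As $G=H_S+P_{SS}-(A_{SS})^2/(L\mu)$, we obtain
\[
\ip{G}{Y''Y''^T}\ge(c_1-C\delta-C/L)\,k\mu ,
\]
where $C$ depends on neither $\delta$ nor $L$. Choose $\delta$ small and $L$ large. Then $X=\BH(S,\lambda)$ has $\ip GX\ge ck\mu$.

\medskip
$6^\circ$ \emph{A large value forces correlation.} Let $\Pi_S$ project $\mathbb R^S$ onto the vectors that are constant on each $\cC_i\cap S$. We have $(A_{SS})^2\succeq(P_{SS})^2/2-(W_{SS})^2$, and $t-t^2/(2L\mu)\le L\mu/2$ for all real $t$. Hence
\[
G\preceq H_S+\frac{L\mu}{2}\,\Pi_S+\frac{C_2^2\mu}{L}\,\Id .
\]
Take $L$ so large that also $C_2^2\mu/L\le\gamma^2\lambda$. The diagonal of $X$ has total mass $o(k)$ on $S\setminus U$. So \eqref{eq:transfer} and Lemma~\ref{lem:BH}(i) give $\ip{\Pi_S}{X}\ge ck$. Removed communities contribute $o(k)$ to this inner product, and the others have $|\cC_i\cap S|\ge m/2$. Thus $\ip X{X^*}\ge cn$. Since $\fn X^2\le\tr X\le k$, Lemma~\ref{lem:round} gives a good seed when $K$ is large.
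\end{proof}

\subsection{Proof of Theorem~\ref{thm:init}}\label{sec:pfinit}

The run in Lemma~\ref{lem:peel} is retained, and by \eqref{eq:count} all its gaps are at least $\mu/(10\beta)$. So the same is true of the run selected in step 2, whatever its tuning parameters.

For the selected run, let $t_j$ be the midpoint of the two order statistics that define the gap of $(T_j,y_j)$. The set $U_j=\{v:(Py_j)_v>t_j\}$ is a union of communities. Apart from at most $2h$ exceptions, each $v\in T_j\triangle U_j$ has $|(Wy_j)_v|\ge\mu/(20\beta)$. By \eqref{eq:count}, $|T_j\triangle U_j|\le m/4$. Hence $U_j$ is nonempty, and any community in $U_j$ has more than half of its nodes in $T_j$. The $T_j$ are disjoint, so the $U_j$ are exactly the $k$ communities. Relabel them so that $U_j=\cC_j$.

At least three quarters of $T_j$ lies in $\cC_j$. By \eqref{eq:mean} and \eqref{eq:count}, for every candidate $x$ the median in step 3 equals
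\[
mB_{jj}-\Delta_j\|x\one_{\cC_j^c}\|_{(j)}+o(\mu).
\]
By Lemma~\ref{lem:peel} one candidate has $\|x\one_{\cC_j^c}\|_{(j)}=o(s)$, so the maximizer $x^{(j)}$ has this property too. Suitable multiples of the vectors $x^{(j)}\one_{\cC_j}$ are feasible in step 4 with $m'=m-o(s)$. Finally, $z_j\le x^{(j)}$ gives the bound on $z_j$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pfmain}

Fix $u\in\cC_i$. Suppose that the conclusion of Theorem~\ref{thm:init} holds both for the full graph and for the graph without $u$, and relabel both outputs accordingly. Then $z_i^u(T_i)\ge m'-o(s)-m/4>m'/2$. So $j(u)=i$ implies $\wh\sigma(u)=i$. The relabeling of the $T_l$ does not depend on $u$. Hence it suffices to prove
\begin{equation}\label{eq:goal}
\Prob\{j(u)\ne i\}\le e^{-(1-o(1))mI^*},
\end{equation}
conditionally on a graph without $u$ for which Theorem~\ref{thm:init} holds. The edges at $u$ are independent of that graph.

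Let $N_j=\sum_vz^u_j(v)A_{uv}$. For real $t$, two applications of Jensen's inequality give
\begin{equation}\label{eq:mgf}
\E e^{tN_j}\le\prod_v\big(1+P_{uv}(e^t-1)\big)^{z^u_j(v)}\le\Big(1+\frac{\E N_j}{m'}(e^t-1)\Big)^{m'} .
\end{equation}
For $j\ne i$ we have $z_j^u(\cC_i)=o(s)$. Together with \eqref{eq:mean}, this gives a positive sequence $\zeta_n\to0$ with
\[
\E N_i/m'\ge\pi:=q+(1-\zeta_n)\Delta_i,\qquad \E N_j/m'\le\pi':=q+\zeta_n\Delta_i\quad(j\ne i).
\]
Put $\vartheta(x)=\arcsin\sqrt x$, so that $e^{-I^*/2}=\cos(\vartheta(p)-\vartheta(q))$.

\medskip
$1^\circ$ \emph{The case $J^2\ge k$.} By Harris's inequality, $\Prob\{N_j\ge N_i\}\le\E e^{tN_j}\,\E e^{-tN_i}$ for $t>0$. Taking $e^{2t}=\pi(1-\pi')/\{\pi'(1-\pi)\}$ in \eqref{eq:mgf}, we get
\[
\Prob\{N_j\ge N_i\}\le\cos^{2m'}\big(\vartheta(\pi)-\vartheta(\pi')\big).
\]
We have $\vartheta'(x)=1/(2\sqrt{x(1-x)})$. At $x=q+y\Delta_i$ with $y\in[0,1]$,
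\[
y(1-y)B_{ii}(1-q)\le x(1-x)\le B_{ii}(1-q).
\]
Integrating, we find $\vartheta(\pi)-\vartheta(\pi')\ge(1-O(\sqrt{\zeta_n}))(\vartheta(B_{ii})-\vartheta(q))$. This is at least $(1-o(1))(\vartheta(p)-\vartheta(q))$, and $\vartheta(p)$ is bounded away from a right angle. So $\Prob\{N_j\ge N_i\}\le e^{-(1-o(1))mI^*}$. A union bound over $j$ proves \eqref{eq:goal}, because $k\le J^2=e^{o(mI^*)}$.

\medskip
$2^\circ$ \emph{The sparse case.} Here a factor $k$ may be too costly, and we use the constraint $\sum_jz_j^u\le\one$ instead. It gives $\sum_j\E N_j\le C_1\mu^2$. By \eqref{eq:sparse}, $\max_{j\ne i}\E N_j=o(\mu)$. For fixed $\zeta>0$, the Chernoff bound yields
\[
\sum_{j\ne i}\Prob\{N_j\ge\zeta\mu\}\le\sum_{j\ne i}\Big(\frac{e\,\E N_j}{\zeta\mu}\Big)^{\zeta\mu}\le\frac{eC_1\mu}{\zeta}\,\big(o(1)\big)^{\zeta\mu-1}=O(e^{-sI^*}).
\]
By \eqref{eq:mgf} with $t=-1/\sqrt\zeta$,
\[
\Prob\{N_i\le\zeta\mu\}\le e^{\sqrt\zeta\mu}\big(1-\pi(1-e^{-1/\sqrt\zeta})\big)^{m'} .
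\]
Recall that $\mu\le sp$, $\pi\ge(1-o(1))p$ and $p\le1-\eps_0$. If $\zeta\to0$ slowly, the last bound is at most $(1-p)^{(1-o(1))m}$. Since $1-p=\cos^2\vartheta(p)\le e^{-I^*}$, this proves \eqref{eq:goal}. \qed

\subsection{Proofs of Theorems~\ref{thm:lower} and \ref{thm:hard}}\label{sec:pflower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
As in \cite{ZZ}, we reduce to testing one label. Let $t=\lceil s/\beta\rceil$ and fix $\lfloor k/4\rfloor$ disjoint blocks of $2t-1$ nodes. Independently split each block, uniformly at random, into two labeled communities of sizes $t$ and $t-1$ in either order. Divide the other nodes evenly among the other communities. Their average size lies between $s-1/2$ and $(2-1/\beta)s+1/2\le\beta s+1/2$, so this prior is supported on $\Theta_0$.

Suppose that $u$ is in the larger half of its block. Given this event and all other labels, $\sigma(u)$ is uniform on two values. Guess it by choosing the half that has more nodes $v\ne u$ with $\wh\sigma(v)=\wh\sigma(u)$. If this guess is wrong at a correctly classified node, then at least $t-1$ nodes of the block are misclassified. So the number of wrong guesses is at most $2n\ell(\wh\sigma,\sigma)$. It follows that the Bayes risk is at least $c\sum\min(Q_0,Q_1)$, where $Q_0=\mathrm{Bern}(p)^{t-1}\times\mathrm{Bern}(q)^{t-1}$ and $Q_1$ has the two factors exchanged.

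Let $\Lambda=\frac12\log(Q_0/Q_1)$, and let $\widetilde\E$ refer to the law proportional to $\sqrt{Q_0Q_1}$. Then
\[
\sum\min(Q_0,Q_1)=e^{-(t-1)I^*}\,\widetilde\E e^{-|\Lambda|}\ge\exp\big(-tI^*-(\widetilde\E\Lambda^2)^{1/2}\big).
\]
Put $x=\sqrt{p(1-q)}$ and $y=\sqrt{q(1-p)}$. Under $\widetilde\E$, the variable $\Lambda$ is $\log(x/y)$ times a difference of two independent copies of a binomial variable with variance $(t-1)xye^{I^*}$. Since $xy\log^2(x/y)\le(x-y)^2=1-e^{-I^*}$, we get $\widetilde\E\Lambda^2=O(tI^*)$. As $tI^*\to\infty$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
If $\kappa_\beta=1$, take $(n',k')=(n,k)$. Since $s\ge n^{\eps_0}$, all sizes are $(1+o(1))s$ with probability tending to one, and then the model lies in $\Theta_0$.

Otherwise choose $\beta'\in(1,\beta)$ with $\beta'^2/(\beta'+1)>\limsup\SNR$. Put $k'=\lfloor k\beta'/(\beta'+1)\rfloor$ and $n'=\lfloor k's/\beta'\rfloor$. Then $n'/k'^2\sim(n/k^2)(\beta'+1)/\beta'^2$, which gives the stated inequality. Given the graph on $n'$ nodes, add $n-n'$ nodes divided evenly into $k-k'$ new communities, and simulate their edges. With probability tending to one, the old communities have sizes $(1+o(1))s/\beta'$ and the new ones $(1+o(1))\beta's$. The enlarged model then lies in $\Theta_0$.

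Apply the estimator and restrict its output to the original nodes. Keep the $k'$ most frequent labels and reassign the other nodes arbitrarily. This last step at most doubles the number of errors, whose expectation is $o(n)=o(n')$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:noise}}\label{app:noise}

We use Bennett's inequality in the following form. A sum of independent centered variables bounded by $2$, with total variance at most $\varsigma$, exceeds $z$ in absolute value with probability at most $2\exp\{-\frac z4\log(1+2z/\varsigma)\}$. We also use that $x\log(1+c/x)$ increases with $x$. In (a) and (b) we show, for each fixed $\eps$, that the failure probability is $e^{-\omega(J)}$. This allows us to take $\eps=1,1/2,1/3,\dots$ simultaneously, down to a level that tends to zero slowly.

\medskip
(a) Let $W'$ be the centered adjacency matrix of a graph on $N$ nodes with independent edges of probability at most $r$, where $Nr\le C\mu^2$. We claim that, for a small constant $\eta$,
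\begin{equation}\label{eq:sets}
|\one_S^TW'\one_T|\le\eps\mu t\qquad\text{whenever }|S|,|T|\le t\le\min(N,\eta\mu^2/r).
\end{equation}
This is trivial for $t\le\eps\mu$. For a larger integer $t$, put $\xi=\mu^2/(tr)\ge1/\eta$ and $\psi=\eps\mu\log(1+\eps\xi/\mu)$. A fixed pair $(S,T)$ has variance at most $2t^2r$, so it violates \eqref{eq:sets} with probability at most $2e^{-t\psi/4}$. There are at most $(eN/t)^{2t}\le(eC\xi)^{2t}$ pairs. Once $\eps\mu\ge32$ and $\eta$ is small,
\[
\psi\ge32\log(1+\eps^2\xi/32)\ge16\log(eC\xi).
\]
Also $t\psi\ge\eps^2\mu^2\log(1+1/r)$ for $t\ge\eps\mu$. So \eqref{eq:sets} fails with probability at most $2N\exp\{-\eps^2\mu^2\log(1+1/r)/8\}$.

Apply this to the edges between communities with $(N,r)=(n,q)$, noting that $\max(n,Js)\le C\mu^2/q$. Apply it also to each community with $(N,r)=(n_i,\alpha p)$, noting that then $\eta\mu^2/r\ge n_i$. In all cases $\mu^2\log(1+1/r)\gg J+\log n$. This is clear if $J\ge\eps_0\log n$. Otherwise $s\ge n^{\eps_0}$, and we use $r\le\alpha\mu^2/s$ and $\mu^2\log(1+s/(\alpha\mu^2))\gg\log s$. A union bound over these $k+1$ graphs therefore suffices.

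For integer $t$, the polytope $\{x\in[0,1]^N:\|x\|_1\le t\}$ has $0/1$ vertices. Splitting into positive and negative parts, \eqref{eq:sets} gives $|x^TW'y|\le4\eps\mu t$ for $x,y\in[-1,1]^N$ of $\ell_1$ norm at most $t$. Take $t=\lceil\|y\|_1\rceil$, and scale $x$ down if $\|x\|_1>t$. For $\|y\|_1\ge1$ this yields $|x^TW'y|\le8\eps\mu(\|x\|_1+\|y\|_1)$. For $\|y\|_1<1$, and for the diagonal of $W$, the trivial bound $\|x\|_1$ is enough. Summing over the $k+1$ graphs and renaming $\eps$ and $\eta$ proves (a).

\medskip
(b) Fix $f$ distinct pairs $(v,i)$ and a sign for each. In the signed sum of the $(W\one_{\cC_i})_v$, every edge appears at most twice, and the diagonal of $W$ contributes at most $f$. If the edges involved have probability at most $r$, this sum reaches $f\mu/(20\beta)$ with probability at most $2\exp\{-cf\mu\log(1+c\mu/(sr))\}$.

For pairs with $v\notin\cC_i$, take $r=q$ and $f=\lceil\eps s\rceil$. With $\xi=\mu^2/(sq)\ge\max(ck,J)$, the exponent per pair is $c\mu\log(1+c\xi/\mu)\gg\log\xi$. The number of choices of pairs and signs is at most $(2ek^2/\eps)^f$.

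For pairs with $v\in\cC_i$, take $r=\alpha p$ and $f=\lceil\eps s+n/J^3\rceil$. The exponent per pair is at least $cJ$, and there are at most $(2eJ^3)^f$ choices.

In both cases the union bound gives $e^{-\omega(s)}$, and $s\ge J$.

\medskip
(c) Let $F\subset\cC_i$ have $\lceil s/\mu\rceil$ nodes. Its total degree is a sum of independent variables in $[0,2]$ with mean at most $\tau|F|/2$. It exceeds $\tau|F|$ with probability at most $e^{-c\mu s}$. There are at most $k2^{2\beta s}$ such sets, and $s\ge c\log n$. This proves the first claim.

For the second, suppose first that $J\ge\eps_0\log n$. By \cite[Corollary 3.12 and Remark 3.13]{BvH}, a symmetric $n\times n$ matrix with independent centered entries bounded by one and row sums of variances at most $d$ has norm at most $C\sqrt d+t$, except with probability $ne^{-ct^2}$. Take $d=C_1\mu^2$ and $t=\mu$.

Otherwise $sI^*=O(\log n)$ and $m\ge n^{\eps_0/2}$. We use \cite[Lemma 12]{GMZZ}: for a graph on $N$ nodes with independent edges of probability at most $r$, and for any $C'$, the centered adjacency matrix restricted to the nodes of degree at most $\tau$ has norm at most $C(\sqrt{Nr}+\sqrt\tau)$ with probability at least $1-N^{-C'}$. Apply this with a large $C'$ to the $k+1$ graphs in (a). In each of them, the nodes of $V$ have degree at most $\tau$. Since $W^{\rm in}$ is block diagonal, the claim follows. \qed

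\section{Proof of Lemma~\ref{lem:BH}}\label{app:BH}

In this proof $W$ stands for $W^{\rm out}_{UU}$. Put $\nu_{uv}=\E W_{uv}^2$ and $d=(1-\gamma)^4\lambda^2$, so that $d_u\le d$. Since $ZZ^T\preceq\Pi$, we have $r\le k$ and $\|Z_u\|^2\le1/m$.

\medskip
$1^\circ$ \emph{Reduction to probability $3/4$.} Consider the supremum of $\ip{H+\gamma^2\lambda\Id}{X}$ over $\cX$, and that of $\ip H{YY^T}$ over the class \eqref{eq:class}. Both are convex functions of the independent edge variables, with Lipschitz constant $O(\sqrt k)$. By Talagrand's inequality \cite[Chapter 7]{BLM}, each deviates from its median by more than $t$ with probability at most $4e^{-ct^2/k}$. Take $t=k\mu^{3/4}$. It thus suffices to prove (i), and (ii) with $\delta/2$ in place of $\delta$, with probability at least $3/4$.

\medskip
$2^\circ$ \emph{Proof of (i).} The nonbacktracking matrix of $W$ is indexed by ordered pairs. Its entry at $((u,v),(v,w))$ is $W_{vw}$ if $w\ne u$, and all other entries vanish. We use two results of \cite{BBK}.

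By their Theorem 2.5, if a symmetric $N\times N$ matrix has independent centered entries of variance at most $1/N$ and size at most $1/\theta$, where $1\le\theta\le N^{1/10}$, then its nonbacktracking matrix has spectral radius at least $1+\eps$ with probability at most $CN^{3-c\theta\log(1+\eps)}$. Apply this to $W/\sqrt d$ with $\theta=\min(\sqrt d,|U|^{1/10})\to\infty$. With probability $1-o(1)$, the spectral radius for $W$ is less than $\lambda_0=(1-\gamma)\lambda$.

By their Lemma 4.1, a real $t>1$ is an eigenvalue of the nonbacktracking matrix if and only if the matrix with diagonal entries $1+\sum_vW_{uv}^2/(t^2-W_{uv}^2)$ and off-diagonal entries $-tW_{uv}/(t^2-W_{uv}^2)$ is singular. That matrix tends to $\Id$ as $t\to\infty$, so it is positive definite at $t=\lambda_0$. Multiply it by $\lambda_0$. Its off-diagonal entries become $-W_{uv}-W_{uv}^3/(\lambda_0^2-W_{uv}^2)$. Bounding the cubic part by its absolute row sums, and arguing likewise for $-W$, we get
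\[
\pm W\preceq\lambda_0\Id+\operatorname{diag}\Big(\sum_v\frac{W_{uv}^2}{\lambda_0-1}\Big)\preceq\lambda_0\Id+\frac D{\lambda_0}+\Xi .
\]
Here $\Xi$ is diagonal with entries $\xi_u=|\sum_vW_{uv}^2/(\lambda_0-1)-d_u/\lambda_0|$, and $\E\xi_u^2=O(1)$. Since $(\lambda-\lambda_0)(1-d_u/(\lambda\lambda_0))\ge\gamma^2\lambda$, it follows that
\begin{equation}\label{eq:sandwich}
-4\lambda\Id-\Xi\preceq H\preceq-\gamma^2\lambda\Id+\Xi .
\end{equation}
For $X\in\cX$ we have $\ip\Xi X\le\sum_u\xi_u/s$, which has mean $O(k)$. This proves (i).

\medskip
$3^\circ$ \emph{A test matrix.} For a path $\omega=(u_0,\dots,u_j)$ of distinct nodes of $U$, put $W_\omega=\prod_{l<j}W_{u_lu_{l+1}}$ and $Z_\omega=Z_{u_j}$. Let $Y^j$ be the matrix whose row $u$ is $\sum_\omega W_\omega Z_\omega$, summed over paths of length $j$ from $u$. Thus $Y^0=Z$ and $Y^1=WZ$. For a large constant $N$, let $Y=\sum_{j=0}^N\lambda^{-j}Y^j$.

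Products of centered functions of distinct edges are orthogonal unless they involve the same edges. Since an edge set determines a path up to reversal,
\begin{equation}\label{eq:second}
\E\fn{Y^j}^2\le d^jk,\qquad \E\fn Y^2\le k/\gamma,\qquad \E\fn{\Pi Y^j}^2\le2d^jk/m\quad(j\ge1).
\end{equation}
For fixed vectors $a_v$,
\[
\E\Big\|\sum_vW_{uv}a_v\Big\|^4\le3\Big(\sum_v\nu_{uv}\|a_v\|^2\Big)^2+\sum_v\nu_{uv}\|a_v\|^4\le(3d+1)\sum_v\nu_{uv}\|a_v\|^4 .
\]
Apply this conditionally, with $a_v$ the sum over paths from $v$ that avoid $u$. Induction on $j$, over all subsets of $U$ at once, gives
\begin{equation}\label{eq:fourth}
\E\|Y^j_u\|^4\le(4d^2)^j/m^2 .
\end{equation}

For $j\ge1$ let $E^j=WY^j-Y^{j+1}-DY^{j-1}$. In $(WY^j)_u=\sum_vW_{uv}Y^j_v$, the path from $v$ either avoids $u$, or visits $u$ at its first step, or visits $u$ later. The paths of the first kind give $Y^{j+1}_u$. So, with $\omega$ ranging over paths of length $j-1$ from $u$,
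\[
E^j_u=\sum_\omega\sum_{v\notin\omega}(W_{uv}^2-\nu_{uv})W_\omega Z_\omega-\sum_\omega\Big(\sum_{v\in\omega}\nu_{uv}\Big)W_\omega Z_\omega+(\text{terms of the third kind}).
\]
A term of the third kind consists of a cycle through $u$ and a path from $u$. It has $j+1$ distinct edges and $j$ nodes other than $u$.

In each of the three sums, every term is a fixed vector times a product of centered functions of distinct edges, and each edge set occurs $O_j(1)$ times. The factor at an edge $vw$ has second moment at most $\nu_{vw}\le1$. Each edge set, together with $u$, forms a connected graph with at most $j$ other nodes. Summing along a spanning tree gives $\E\|E^j_u\|^2=O_j(d^j/m)$, and hence $\E\fn{E^j}^2=O_j(d^jk)$.

Telescoping yields
\[
HY+\lambda Z=\lambda^{-N}Y^{N+1}-\lambda^{-N-1}DY^N+\sum_{j=1}^N\lambda^{-j}E^j .
\]
Put $\zeta=(1-\gamma)^{2N}$. By \eqref{eq:second}, \eqref{eq:fourth} and Markov's inequality, with probability at least $3/4$ we have \eqref{eq:sandwich} and
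\begin{gather*}
\fn Y\le C_3\sqrt k,\qquad \fn{HY+\lambda Z}\le C\zeta\lambda\sqrt k,\qquad \fn{\Pi Y-Z}=o(\sqrt k),\\
\sum_u\|Y_u\|^4\le C_Nk/s,\qquad \sum_u\xi_u^2\le Cn .
\end{gather*}
The constants $C$ and $C_3$ do not depend on $N$. On this event,
\begin{equation}\label{eq:value}
\sum_u\xi_u\|Y_u\|^2=o(k\lambda),\qquad \ip H{YY^T}\ge-\lambda r-C\zeta k\lambda .
\end{equation}

\medskip
$4^\circ$ \emph{Truncation.} Let $Q$ project onto the right singular vectors of $Y$ with singular value above $K_1$. Then $\fn{ZQ}^2=\operatorname{rank}Q\le C_3^2k/K_1^2$. The rows of $YQ$ are no longer than those of $Y$. So by \eqref{eq:sandwich} and \eqref{eq:value},
\[
\gamma^2\lambda\fn{YQ}^2-o(k\lambda)\le-\ip{YQ}{HYQ}\le\lambda\fn{YQ}\big(\fn{ZQ}+C\zeta\sqrt k\big).
\]
Hence $\fn{YQ}\le C(\zeta+1/K_1)\sqrt k$.

Let $\widetilde Y$ be $Y(\Id-Q)$ with row $u$ set to zero whenever $\|Y_u\|>K_1/\sqrt s$. These rows have total squared norm at most $C_Nk/K_1^2$. So $\fn{Y-\widetilde Y}\le C\zeta\sqrt k$ if $K_1$ is large in terms of $N$. By construction, $\widetilde Y$ satisfies the first three conditions in \eqref{eq:class}, and $\fn{\Pi\widetilde Y-Z}\le C\zeta\sqrt k$.

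Finally, $\pm H\preceq\Gamma:=4\lambda\Id+\Xi$ and $\|\widetilde Y_u\|\le\|Y_u\|$. By \eqref{eq:value},
\[
\big|\ip H{YY^T-\widetilde Y\widetilde Y^T}\big|\le\fn{\Gamma^{1/2}(Y-\widetilde Y)}\,\fn{\Gamma^{1/2}(Y+\widetilde Y)}\le C\zeta k\lambda .
\]
Thus $\ip H{\widetilde Y\widetilde Y^T}\ge-\lambda r-C\zeta k\lambda$. Choosing $N$ large in terms of $\delta$, and then $K_1$, proves (ii). \qed

\end{document}
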